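# A short proof that Koditschek–Rimon potentials navigate among convex obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paternain, Koditschek and Ribeiro proved that, under a curvature condition, the potential $f/(f^k+\beta)^{1/k}$ built from a strongly convex objective and strongly convex obstacles is a navigation function for all large $k$. We prove their theorem, with the same hypotheses, in about a page of calculus. Any positive factor $b$ of the obstacle product $\beta$ can be moved into the objective without changing the potential, and the new objective $fb^{-1/k}$ tends to $f$ in $C^2$. Locally, therefore, there is at most one obstacle, and near the goal there is none.

## 1. The theorem

The setting is that of [1]. For symmetric matrices, $A\prec B$ and $A\preceq B$ mean that $B-A$ is positive definite and positive semidefinite, respectively.

Let $\beta_0,\dots,\beta_m\in C^2(\mathbb R^n)$. The function $\beta_0$ is concave, and the *workspace* $X=\{\beta_0\ge0\}$ is compact with boundary $\{\beta_0=0\}$. For $i\ge1$ the function $\beta_i$ is convex, and the *obstacle* $O_i=\{\beta_i<0\}\subset X$ is nonempty. The *free space* and the *obstacle product* are
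$$F=X\setminus\bigcup_{i=1}^m O_i,\qquad \beta=\prod_{i=0}^m\beta_i .$$
The standing assumptions are the following.

* **(A1)** At each point, at most one of $\beta_0,\dots,\beta_m$ is $\le0$.
* **(A2)** The objective $f\in C^2(X)$ is nonnegative, and its minimizer $x^*$ lies in $\operatorname{int}F$. There are positive constants $\lambda,\Lambda,\mu_i$ such that, on $X$,
$$\lambda I\preceq\nabla^2f\preceq\Lambda I,\qquad \nabla^2\beta_i\succeq\mu_iI\quad(i\ge1).$$

The gradient of a convex function vanishes only at its minimizers. Hence $\nabla\beta_i\neq0$ on $F$ for $i\ge1$, and $\nabla\beta_0\ne0$ on $\partial X$. So $\partial O_i=\{\beta_i=0\}$, and $F$ is a compact $C^2$ manifold with boundary $\{\beta=0\}$.

A *navigation function* on $F$ is a $C^2$ map $\varphi:F\to[0,1]$ such that:

* $\varphi^{-1}(1)=\partial F$;
* every critical point is nondegenerate;
* there is exactly one local minimizer, and it is interior.

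The definition in [1] presupposes that $F$ is connected and analytic. We use only one consequence of this: $n\ge2$ whenever there is an obstacle.

The Koditschek–Rimon potential is
$$\varphi_k=\frac{f}{(f^k+\beta)^{1/k}} .$$

**Theorem** ([1, Theorem 2]). *Suppose that*
$$\frac{\Lambda}{\lambda}\,\frac{\nabla\beta_i(x)\cdot(x-x^*)}{|x-x^*|^2}<\mu_i\qquad\text{for all } i\ge1,\ x\in\partial O_i. \tag{C}$$
*For every $\varepsilon>0$ there is a $K$ such that, for all real $k>K$, $\varphi_k$ is a navigation function whose minimizer $\bar x$ satisfies $|\bar x-x^*|<\varepsilon$. If $f(x^*)=0$ or $\nabla\beta(x^*)=0$, then $\bar x=x^*$.*

## 2. Previous work and what is new

Koditschek and Rimon [2] introduced $\varphi_k$ and proved the theorem for $f=|x-x^*|^2$ in a world bounded by spheres. Filippidis and Kyriakopoulos [3, 4] extended this to sufficiently curved obstacles. The statement above allows a general strongly convex $f$, whose minimum value may be positive. It is due to Paternain, Koditschek and Ribeiro [1].

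Their proof has six lemmas, three of them proved in appendices. Later papers that use the theorem [6, 7, 8] refer to [1] for it, and I know of no other proof in this generality.

The established method, used in [1, 2] and also in [5], expands the gradient and Hessian of the product $\beta$ near an obstacle and estimates the terms contributed by the other factors. When $f(x^*)>0$ the minimizer can move with $k$, and [1] proves its uniqueness by a further argument about the gradient flow.

**What is new is the proof.** The exact identity (1) below removes both the product estimates and the flow argument. The proof also uses (C) only through a weaker, affinely invariant condition, (4). It invokes no result from the navigation literature.

Several ingredients are inherited. Separating the goal, thin collars around the obstacles and the remaining region comes from [2]. So does treating the tangential directions separately from the normal one. Pairing the critical point equation with $x-x^*$ is used in [1, 2]. The case $h=1$ of (1) amounts to the observation in [2] that $\varphi_k$ is an increasing function of $f^k/\beta$. Condition (4) is a relative curvature condition in the spirit of [3]. The new step is to absorb a different factor in each region and to treat the result as a $C^2$-small perturbation of $f$.

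## 3. Proof of the theorem

Translate so that $x^*=0$, and write $Du(x)=x\cdot\nabla u(x)$ for the radial derivative. For $x\in X\setminus\{0\}$ we have $f(x)>0$ and
$$Df(x)=\int_0^1x^T\nabla^2f(sx)\,x\,ds\ \ge\ \lambda|x|^2>0 .$$
Since $\beta(0)>0$, the sum $f^k+\beta$ is positive on $F$. Thus for $k\ge2$ the map $\varphi_k$ is $C^2$, takes values in $[0,1]$, and equals $1$ exactly on $\{\beta=0\}=\partial F$. It remains to study its critical points.

### Absorbing a factor

Let $\beta=bh$ with $b,h\in C^2$. On the relatively open subset of $F$ where $b>0$,
$$\boxed{\ \varphi_k=\frac{g}{(g^k+h)^{1/k}},\qquad g=f\,b^{-1/k}.\ } \tag{1}$$
On any compact part of this set, $g=fe^{-(\log b)/k}$ tends to $f$ as $k\to\infty$, uniformly together with its first and second derivatives. In particular, $\nabla^2g\succ0$ there for large $k$.

Differentiating (1) gives $\nabla\varphi_k=\frac1k(g^k+h)^{-1-1/k}\,V$, where
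$$V=kh\,\nabla g-g\,\nabla h. \tag{2}$$
So the critical points are the zeros of $V$. At such a point, $\nabla^2\varphi_k$ is a positive multiple of the Jacobian of $V$, which is
$$H=kh\,\nabla^2g-g\,\nabla^2h+k\,\nabla g\,\nabla h^T-\nabla h\,\nabla g^T. \tag{3}$$

### A cover independent of $k$

For each $i\ge1$, condition (C) implies that on $\partial O_i$
$$(D\beta_i)\,\nabla^2f\ \prec\ (Df)\,\nabla^2\beta_i. \tag{4}$$
This is clear where $D\beta_i\le0$. Elsewhere,
$$(D\beta_i)\nabla^2f\preceq\Lambda(D\beta_i)I\prec\lambda|x|^2\mu_iI\preceq(Df)\nabla^2\beta_i .$$

Cover $F$ by a ball, $m$ collars and the rest:
$$B=\{|x|\le\delta\},\qquad C_i=\{x\in F:\beta_i\le\delta\}\quad(1\le i\le m),$$
$$R=\{x\in F:\ |x|\ge\delta,\ \ \beta_1,\dots,\beta_m\ge\delta\}.$$
Fix $\delta\in(0,\varepsilon)$ so small that $B\subset\operatorname{int}F$ and that, throughout each $C_i$, we have (4), $x\ne0$, and $\beta_j>0$ for all $j\ne i$. This is possible because these are open conditions that hold on $\partial O_i$, and the compact sets $C_i$ decrease to $\partial O_i$ as $\delta\downarrow0$.

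### The ball: at most one critical point, and it is nondegenerate

On $B$ take $h=1$ and $b=\beta$. Then $V=k\nabla g$ and $H=k\nabla^2g$. For large $k$ we have $\nabla^2g\succ0$ on the convex set $B$. So $V$ has at most one zero in $B$, and $H\succ0$ there.

### The rest: no critical points

On $R$ take $h=\beta_0$ and $b=\beta_1\cdots\beta_m$. Concavity gives $Dh\le h-h(0)<h$. Since $Df\ge\lambda\delta^2$ on $R$, for large $k$ we have $k\,Dg>g>0$ throughout $R$. Hence
$$x\cdot V=kh\,Dg-g\,Dh>h\,(k\,Dg-g)\ge0,$$
and $V$ has no zero in $R$.

### The collars: only nondegenerate saddles

On $C_i$ take $h=\beta_i$ and $b=\prod_{j\ne i}\beta_j$. For large $k$ we have, throughout $C_i$,
$$g>0,\qquad Dg>0,\qquad (Dh)\nabla^2g\prec(Dg)\nabla^2h,\qquad (k-1)|\nabla g||\nabla h|>g\,\Delta h. \tag{5}$$
The first three inequalities hold for $f$ on this compact set, and $g\to f$ in $C^2$. The last holds because $|\nabla g||\nabla h|$ tends uniformly to $|\nabla f||\nabla h|>0$, while $g\,\Delta h$ stays bounded.

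At a critical point in $C_i$, (2) gives $\nabla h=t\,\nabla g$ with $t=kh/g\ge0$. Taking the inner product with $x$ shows that $t=Dh/Dg$. Formula (3) becomes
$$H=g\,\bigl(t\,\nabla^2g-\nabla^2h\bigr)+(k-1)\,t\,\nabla g\,\nabla g^T .$$
By (5), the first summand is negative definite. So $H$ is negative definite on the hyperplane $\nabla g^\perp$ and has at least $n-1$ negative eigenvalues. Since $\Delta g>0$ and $t|\nabla g|=|\nabla h|$, (5) also gives
$$\operatorname{tr}H\ \ge\ (k-1)|\nabla g||\nabla h|-g\,\Delta h\ >\ 0 .$$
The remaining eigenvalue is therefore positive. The critical point is nondegenerate of index $n-1\ge1$, so it is not a local minimizer.

### Conclusion

Choose $K\ge2$ so that the conclusions above hold on all $m+2$ sets whenever $k>K$. Then every critical point of $\varphi_k$ is nondegenerate.

By compactness, $\varphi_k$ has a minimizer $\bar x$. No boundary point is a local minimizer, since $\varphi_k=1$ on $\partial F$ and $\varphi_k<1$ inside. Every local minimizer is thus an interior critical point. It lies neither in $R$ nor in a collar, so it is the only critical point in $B$. Hence $\bar x$ is the unique local minimizer, and $|\bar x|\le\delta<\varepsilon$.

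Finally, (2) with $b=1$ and $h=\beta$ gives $V(0)=-f(0)\nabla\beta(0)$. So $0$ is the critical point in $B$, that is, $\bar x=x^*$, if and only if $f(x^*)=0$ or $\nabla\beta(x^*)=0$. $\qquad\blacksquare$

## 4. Comparison with the original proof

Smoothness and the boundary values (Lemma 1 of [1]) are immediate in both proofs. The other five lemmas compare as follows.

| Step in [1] | Method in [1] | Here |
|---|---|---|
| Lemmas 2 and 3: locating the critical points | Exclude them from the boundary, show that they approach the goal or the boundary as $k$ grows, then exclude the outer wall separately | One inequality on $R$, which includes the outer wall |
| Lemma 4: no minima near obstacles | Bound $k\beta$, expand $\nabla\beta$ and $\nabla^2\beta$, and control the cross terms with three error constants | The exact value $t=Dh/Dg$ makes $H$ a negative definite matrix plus a rank-one matrix |
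| Lemma 5: a unique minimum | Estimate the Hessian, construct an invariant set for the gradient flow, and apply a connectedness argument to the basins of attraction | $g$ is strictly convex on $B$ |
| Lemma 6: nondegeneracy | Estimate the Hessian in the normal direction, using Lemmas 2–4 | Take the trace of the same formula for $H$ |

## 5. A by-product: ellipsoidal obstacles

This section is not needed for the theorem. Section 3 used (C) only to derive (4), so **the theorem holds with (C) replaced by (4) on each $\partial O_i$.** Under a linear change of coordinates about $x^*$, the radial derivatives are unchanged and both Hessians undergo the same congruence. Thus (4) does not depend on the Euclidean structure, and each obstacle can be tested in its own metric.

**Corollary.** *Assume (A1) and (A2). Suppose that, for each $i\ge1$, $\beta_i$ is a positive multiple of $|x-c_i|_{A_i}^2-1$, where $A_i\succ0$ and $|y|_A^2=y^TAy$. Suppose also that there are $a_i,\kappa_i>0$ with*
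$$a_iA_i\preceq\nabla^2f\preceq\kappa_ia_iA_i\ \text{ on }X,\qquad \kappa_i<1+|c_i-x^*|_{A_i}.$$
*Then the conclusions of the theorem hold.*

*Proof.* Put $x^*=0$ and drop the index $i$ from $A_i,c_i,a_i,\kappa_i$. Let $d=|c|_A$, so that $d>1$. On the boundary of the obstacle, $|x-c|_A=1$, and hence $|x|_A\le1+d$. Therefore
$$(x-c)^TAx=\frac{|x|_A^2-(d^2-1)}{2}\le\frac{|x|_A^2}{2}\Bigl(1-\frac{d^2-1}{(1+d)^2}\Bigr)=\frac{|x|_A^2}{1+d}.$$
The integral formula for $Df$ gives $Df\ge a|x|_A^2$. Consequently
$$\bigl((x-c)^TAx\bigr)\,\nabla^2f\ \preceq\ \frac{\kappa}{1+d}\,a|x|_A^2\,A\ \prec\ (Df)\,A,$$
which is (4) up to a positive factor. $\qquad\blacksquare$

One may always take $\kappa_i=(\Lambda/\lambda)\operatorname{cond}(A_i)$, where $\operatorname{cond}$ is the ratio of the largest to the smallest eigenvalue. Also $|c_i-x^*|_{A_i}\ge|c_i-x^*|/r_i$, where $r_i$ is the longest semiaxis of $O_i$. The corollary therefore contains the ellipsoid criterion of [1, Theorem 3]:
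$$\frac{\Lambda}{\lambda}\,\operatorname{cond}(A_i)<1+\frac{|c_i-x^*|}{r_i}.$$
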